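\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{examples}{Examples}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pol}{\mathcal O}
\newcommand{\A}{\mathfrak A}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tensor}{\mathbin{\hat\otimes}}
\newcommand{\dd}{\boldsymbol d}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Ext}{\operatorname{Ext}}
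\newcommand{\supp}{\operatorname{supp}}

\title{Operator amenability and biflatness in the $\cb$-multiplier norm\\
for discrete groups and quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a discrete quantum group $\Gamma$, let $A_\cb(\Gamma)$ be the completion of its Fourier algebra in the $\cb$-multiplier norm. We show that $A_\cb(\Gamma)$ is operator amenable if and only if $\Gamma$ is weakly amenable, unimodular, and hyperlinear. For a discrete group $G$, we show moreover that operator biflatness of $A_\cb(G)$ already implies operator amenability. Thus $A_\cb(G)$ is operator biprojective precisely when $G$ is weakly amenable and hyperlinear. In particular, $A_\cb(\SL(3,\mathbb Z))$ is not operator biprojective, which settles a question of Forrest, Runde, and Spronk in the negative.
\end{abstract}

\section*{Introduction}

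Z.-J.\ Ruan proved that the Fourier algebra $A(G)$ of a locally compact group $G$ is operator amenable exactly when $G$ is amenable (\cite{Rua}). Operator biprojectivity behaves differently: by work of O.\ Yu.\ Aristov and P.\ J.\ Wood, $A(G)$ has this property for every discrete group (\cite{Ari}, \cite{Woo}).

B.\ E.\ Forrest, V.\ Runde, and N.\ Spronk found that the completion $A_\cb(G)$ of $A(G)$ in the $\cb$-multiplier norm can be operator amenable for non-amenable $G$. Their main result, \cite[Theorem 2.7]{FRS}, gives operator amenability when $G$ is discrete and weakly amenable and $C^*(G)$ is residually finite-dimensional. They deduced operator biprojectivity under the same hypotheses. They also raised two possibilities: that weak amenability alone gives operator amenability, and that discreteness alone gives operator biprojectivity. J.\ Crann and Z.\ Tanko ruled out the first by means of non-discrete groups (\cite{CT}). For quantum groups, M.\ Caspers, H.\ H.\ Lee, and \'E.\ Ricard showed that the Fourier algebra of a non-unimodular discrete quantum group is never operator biflat (\cite{CLR}).

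In this paper, we improve the theorem of \cite{FRS} in two directions. First, we extend it to discrete quantum groups, with hypotheses that are necessary as well as sufficient: $A_\cb(\Gamma)$ is operator amenable if and only if $\Gamma$ is weakly amenable, unimodular, and hyperlinear (Theorem \ref{thmA}). We then ask what survives without weak amenability. For a discrete group $G$, we prove that operator biflatness, operator biprojectivity, and operator amenability of $A_\cb(G)$ are all equivalent (Theorem \ref{thmB}). This rules out the second possibility above, in sharp contrast to the situation for $A(G)$.

The unimodularity argument is modelled on \cite{CLR}. To obtain hyperlinearity, we average a multiplier into a representation, in the spirit of \cite{GH}. The invariance of the average comes from a martingale argument related to \cite{Kai}. The proof of Theorem \ref{thmB} combines matrix-valued versions of Bo\.zejko's Littlewood functions (\cite{Boz}) with ideas from quantum information theory. We borrow the overlap method of \cite{TFKW} and the idea, from \cite{BFW}, of following mutually unbiased measurements by a randomness extractor.

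\section{Preliminaries}

We follow \cite{ER} for operator spaces, \cite{NT} for quantum groups, and \cite{BO} for exactness. The trace on a matrix algebra is $\Tr$, and the normalized trace is $\tr$. Unless stated otherwise, $\|\cdot\|_p$ is the Schatten norm. The symbol $\E$ denotes the average over a finite index set.

A discrete quantum group $\Gamma$ is given by the Hopf $^*$-algebra $(\Pol,\Delta,\varepsilon,S)$ of its compact dual, with Haar state $h$. The algebras $C^*_r(\Gamma)\subset\VN(\Gamma)$ act on $L^2=L^2(\Pol,h)$. Corepresentations are finite-dimensional, and $u\otimes v=[u_{ij}v_{pq}]$. Let $u^\alpha\in M_{n_\alpha}(\Pol)$ represent the irreducible unitary corepresentations. Under the product $(a\otimes b)\Delta$, the algebraic dual of $\Pol$ is $\prod_\alpha M_{n_\alpha}$. We write $c_{00}$ for the algebraic direct sum.

We call $\Gamma$ \emph{unimodular} if $h$ is a trace. In this case $S$ is a $^*$-antiautomorphism, and $u^t$ and $\bar u=[u_{ij}^*]$ are unitary for every unitary corepresentation $u$. For a discrete group $G$, we have $\Pol=\C G$, and $G$ is unimodular.

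\begin{definition}
For a linear map $\Phi:\Pol\to M_k$, put $L_\Phi=(\Phi\otimes\id)\Delta$. By a \emph{multiplier} we mean an element $\Phi$ of $M_k(c_{00})$, with the norm
\[
 \|\Phi\|=\|L_\Phi:C^*_r(\Gamma)\to M_k\otimes C^*_r(\Gamma)\|_\cb .
\]
The completion of $c_{00}$ for these matrix norms is $A_\cb(\Gamma)$.
\end{definition}

This is the closure of $A(\Gamma)=\VN(\Gamma)_*$ in its completely bounded left multipliers. It is a completely contractive Banach algebra. For a group, it is the algebra of \cite{FRS}. Writing $\Phi(u)=[\Phi(u_{ij})]$, we have $\|\Phi(u)\|\le\|\Phi\|$ for every unitary corepresentation $u$.

\begin{definition}
We call $\Gamma$ \emph{weakly amenable} if some bounded net in $c_{00}\subset A_\cb(\Gamma)$ converges to $\varepsilon$ pointwise on $\Pol$. The least bound is $\Lambda(\Gamma)$. A unimodular $\Gamma$ is \emph{hyperlinear} if $(\VN(\Gamma),h)$ embeds into a tracial ultraproduct of matrix algebras.
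\end{definition}

Weak amenability means that $A_\cb(\Gamma)$ has a bounded approximate identity. It gives $C^*_r(\Gamma)$ the completely bounded approximation property, and hence exactness.

Let $\A$ be a completely contractive Banach algebra with multiplication $\mult:\A\Tensor\A\to\A$. By \cite[Proposition 2.4]{Rua}, $\A$ is operator amenable if and only if it has a bounded \emph{approximate diagonal}. This is a net $(\dd_\iota)$ in $\A\Tensor\A$ with
\[
 (a\otimes1)\dd_\iota-\dd_\iota(1\otimes a)\to0
 \quad\text{and}\quad \mult(\dd_\iota)a\to a\qquad(a\in\A).
\]
The algebra is \emph{operator biprojective} if $\mult$ has a right inverse, and \emph{operator biflat} if $\mult^*$ has a left inverse, among completely bounded bimodule maps. The first property implies the second. An operator biflat algebra with a bounded approximate identity is operator amenable (see \cite[Section 2]{CT}).

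We record two known facts in the form that we need. For the first, compare \cite{Daw}.

\begin{lemma}\label{factor}
Let $\Phi:\Pol\to M_k$ be a contractive multiplier. There are a Hilbert space $H$ and linear maps $A,B:\Pol\to\mathcal B(\C^k,H)$ such that $\Phi(x^*y)=A(x)^*B(y)$, and $\|A(u)\|,\|B(u)\|\le1$ for every unitary corepresentation $u$.
\end{lemma}

\begin{proof}
Write $L_\Phi=V^*\pi(\cdot)W$, with a representation $\pi$ and contractions $V,W:\C^k\otimes L^2\to H$. In Sweedler notation, put
\[
 B(y)\zeta=\pi(y_{(1)})W(\zeta\otimes S(y_{(2)})),
\]
and define $A$ likewise with $V$. The antipode identity gives $A(x)^*B(y)=\Phi(x^*y)$. Moreover, $B(u)$ is the product of $\pi(u)$, $1\otimes W$, $u^*$, and an isometry. The same applies to $A(u)$.
\end{proof}

For a finite set $F$ of irreducible corepresentations, let $L^2_F$ be the span of their coefficients. Let $c_F$ denote compression to $L^2_F$.

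\begin{lemma}\label{local}
Suppose that $C^*_r(\Gamma)$ is exact. For each finite-dimensional $E\subset\Pol$ and $\kappa>1$, there is $F$ with $\|x\|\le\kappa\|(\id\otimes c_F)(x)\|$ for all $k$ and $x\in M_k(E)$.
\end{lemma}

\begin{proof}
Exactness gives a complete contraction $\theta$ from $E$ into a matrix algebra whose inverse has $\cb$-norm less than $\kappa$. After extending and perturbing it, we may suppose that $\theta$ is a normal complete contraction on $\mathcal B(L^2)$. Then $\theta c_F\to\theta$ on $E$, and the convergence is in $\cb$-norm because $\dim E<\infty$.
\end{proof}

\section{Operator amenability of $A_\cb(\Gamma)$ for discrete quantum groups}

Let $\A=A_\cb(\Gamma)$. Define $\dd_0\in\prod_{\alpha,\beta}M_{n_\alpha}\otimes M_{n_\beta}$ to have $(\alpha,\alpha)$-block $n_\alpha^{-1}\sum_{i,j}e_{ij}\otimes e_{ji}$ and all other blocks zero. Then
\[
 (a\otimes1)\dd_0=\dd_0(1\otimes a)\quad(a\in c_{00}),\qquad \mult(\dd_0)=\varepsilon .
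\]
If $\Gamma$ is unimodular, the orthogonality relations give $\dd_0(x\otimes y)=h(xS(y))$.

The main result of this section rests on four lemmas. The first yields sufficiency.

\begin{lemma}\label{suff}
Let $\Gamma$ be unimodular and hyperlinear, with $C^*_r(\Gamma)$ exact. Then
\[
 \|(v\otimes v)\dd_0\|_{\A\Tensor\A}\le\|v\|^2\qquad(v\in c_{00}).
\]
\end{lemma}

\begin{proof}
Choose a finite-dimensional subcoalgebra $E\supset L_v(\Pol)$. Given $\kappa>1$, choose $F$ by Lemma \ref{local}. Define $W\in\Pol\otimes\mathcal B(L^2_F)$ by $W(1\otimes z)=\Delta(z)$ for $z\in L^2_F$. This is a direct sum of copies of the matrices $(u^\alpha)^t$, so it is unitary. Since $\Delta$ is multiplicative and respects the coefficient spaces,
\[
 (\id\otimes c_F)\Delta(x)=W(1\otimes c_F(x))W^*\qquad(x\in\Pol).
\]

Let $\sigma$ be a trace-preserving $^*$-homomorphism from $\Pol$ into a tracial ultraproduct of algebras $M_{k_j}$. Limits in $j$ are taken along the ultrafilter. Choose a linear lift $(\sigma_j)$ of $\sigma$, and lift $(\sigma\otimes\id)(W)$ to contractions $W_j$. For $x\in E$, the finitely many $M_{k_j}$-valued entries of
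\[
 R_j(x)=(\sigma_j\otimes c_F)\Delta(x)-W_j(1\otimes c_F(x))W_j^*
\]
tend to zero in the normalized $2$-norm. Let $r_j$ be the sum of $rr^*$ over these entries $r$, with $x$ running through a basis of $E$. Let $p_j$ be the spectral projection of $r_j$ for $[0,\tr(r_j)^{1/2}]$. Then $\tr p_j\to1$ and $\|(p_j\otimes1)R_j|_E\|_\cb\to0$.

Put $\pi_j=p_j\sigma_j$. Since $L_{\pi_j}(E)\subset M_{k_j}\otimes E$, the choice of $F$ gives $\|L_{\pi_j}|_E\|_\cb\le\kappa+o(1)$. The product $v\pi_j=(v\otimes\pi_j)\Delta$ is a multiplier with $L_{v\pi_j}=L_{\pi_j}L_v$. Hence $\|v\pi_j\|\le(\kappa+o(1))\|v\|$.

The same construction, applied to the $^*$-homomorphism $y\mapsto\sigma(S(y))^t$, produces maps $\pi'_j$. Apply the vector state $a\otimes b\mapsto\tr(ab^t)$ to $v\pi_j\otimes v\pi_j'$. We obtain elements of $c_{00}\otimes c_{00}$ of norm at most $(\kappa+o(1))^2\|v\|^2$. They are supported in a fixed finite set of blocks. They converge to $(v\otimes v)\dd_0$ because $\tr(\pi_j(x)\pi_j'(y)^t)\to h(xS(y))$. Now let $\kappa\to1$.
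\end{proof}

\begin{lemma}\label{kac}
Suppose that $\A$ is operator amenable. Then a bounded net in $c_{00}\otimes c_{00}\subset\A\Tensor\A$ converges pointwise to $\dd=(1\otimes f)\dd_0$ for some $f=(f_\alpha)$ with $\Tr f_\alpha=n_\alpha$. Moreover, $\Gamma$ is unimodular.
\end{lemma}

\begin{proof}
Take an approximate diagonal in $c_{00}\otimes c_{00}$ with norms less than $C$, and pass to a pointwise convergent subnet. Its limit $\dd$ satisfies $(a\otimes1)\dd=\dd(1\otimes a)$ for $a\in c_{00}$. This forces $\dd=(1\otimes f)\dd_0$. The identity $\mult(\dd)=\varepsilon$ then says that $\Tr f_\alpha=n_\alpha$.

Each member of the net is a vector coefficient of a tensor product of two multipliers. Hence the multiplier map $L_{\dd}$ of $\Gamma\times\Gamma$ has $\cb$-norm at most $C$ for the minimal tensor norm. Fix $u=u^\alpha$ and $n=n_\alpha$, and let $Z=f_\alpha/n$. Then $\Tr Z=1$ and
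\[
 L_{\dd}(u_{ij}\otimes u_{kl})=(Zu)_{kj}\otimes u_{il}.
\]
In a suitable orthonormal basis, there are $q_i>0$ such that $w=[q_i^{1/2}q_j^{-1/2}u_{ij}^*]$ is unitary. Here $\sum q_i=\sum q_i^{-1}=D$, the quantum dimension of $u$.

Apply $L_{\dd}$ to the unitary matrix with entries $(w^*)_{ji}\otimes u_{kl}$. The result is the tensor product of the column $(q_j^{-1/2}(Zu)_{kj})_{j,k}$ and the row $(q_i^{1/2}u_{il})_{i,l}$. Likewise, the unitary with entries $u_{ij}\otimes(w^*)_{lk}$ goes to the tensor product of the row $(q_k^{1/2}(Zu)_{kj})_{j,k}$ and the column $(q_l^{-1/2}u_{il})_{i,l}$. Computing their norms from the unitarity of $u$ and $w$, we find
\[
 D\sum_{k,a}|Z_{ka}|^2q_a^{-1}\le C^2,\qquad D\sum_{k,a}|Z_{ka}|^2q_k\le C^2 .
\]
As $q_k+q_k^{-1}\ge2$, it follows that $D/n\le D\sum_k|Z_{kk}|^2\le C^2$.

By additivity, $D\le C^2n$ holds for all corepresentations. Taking tensor powers gives $D\le n$. Thus all $q_i$ equal $1$, which is unimodularity.
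\end{proof}

From now on, let $\Gamma$ be unimodular. Let $\Phi:\Pol\to M_k$ be a contractive multiplier. Let $\xi,\eta\in M_k$ satisfy $\|\xi\|_4=\|\eta\|_4=1$, and put $\phi=\eta^*\Phi(\cdot)\xi$. Let $s$ be an $n$-dimensional direct sum of corepresentations $u^\alpha$, the first of which is trivial. For $l,l'\ge0$, put $u=s^{\otimes l}$ and $v=s^{\otimes l'}$, and form the block matrix
\begin{equation}\label{hankel}
 T(x)=n^{-(l+l')/2}\big[\phi(u_{ij}^*xv_{pq})\big]_{(i,j),(p,q)}\qquad(x\in\Pol).
\end{equation}

\begin{lemma}\label{liouville}
We have $\|T(x)\|_2\le c_x$. For each $N\ge1$, there are $l,l'<N$ such that, for all $x,x'\in\Pol$ and all entries $z$ of $s$,
\begin{align*}
 \|T(z^*x')^*T(x)-T(x')^*T(zx)\|_1&\le c_{x,x',z}\sqrt{n/N},\\
 \|T(x'z)T(x)^*-T(x')T(xz^*)^*\|_1&\le c_{x,x',z}\sqrt{n/N}.
\end{align*}
The constants depend only on their subscripts.
\end{lemma}

\begin{proof}
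With $A,B$ as in Lemma \ref{factor}, put $a=A(\cdot)\eta$ and $b=B(\cdot)\xi$. Form the rows
\[
 \ba_l(x)=n^{-l/2}[a(xu_{ij})]_{(i,j)},\qquad \bb(x)=n^{-l'/2}[b(xv_{pq})]_{(p,q)}.
\]
For a unitary corepresentation $y$, write $\bb(yx)=[\bb(y_{rr'}x)]$, and similarly for $\ba_l$. In this proof, Schatten norms use the normalized trace on the indices of $y$ and $s$. Since $y^*y=1$,
\begin{equation}\label{cancel}
 \ba_l(yx')^*\bb(yx)=1\otimes T(x'^*x).
\end{equation}
The operator $\bb(y)\bb(y)^*$ is a normalized partial trace of $b(y\otimes v)b(y\otimes v)^*$, so $\|\bb(y)\|_4\le1$. Replacing $y$ by $y\otimes u^\alpha$ and using linearity, we get $\|\bb(yx)\|_4\le c_x$, independently of $y$ and $l'$. The same holds for $\ba_l$, and the bound for $\|T(x)\|_2$ follows.

Let $X=a(s^{\otimes N})a(s^{\otimes N})^*$, so that $\|X\|_2\le1$. Let $X_j$ be its normalized partial trace over the last $N-j$ tensor factors. The martingale differences $X_{j+1}-X_j\otimes1$ are orthogonal. Hence one of them, with $j<N$, has $2$-norm at most $N^{-1/2}$.

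Put $y=s^{\otimes j}$ and $l=N-j-1$. The blocks of $X_{j+1}$ with respect to its last factor $M_n$ are
\[
 X^{pp'}=\sum_q\ba_l(ys_{pq})\ba_l(ys_{p'q})^* .
\]
Each lies within $\sqrt{n/N}$ of $\delta_{pp'}X_j$. Since $X^{11}=\ba_l(y)\ba_l(y)^*$, we have
\[
 \|X^{pp'}-\delta_{pp'}\ba_l(y)\ba_l(y)^*\|_2\le2\sqrt{n/N}.
\]
Multiply by $\bb(yx')^*$ on the left and $\bb(yx)$ on the right. H\"older's inequality and \eqref{cancel} yield
\[
 \Big\|\sum_qT(s_{pq}^*x')^*T(s_{p'q}^*x)-\delta_{pp'}T(x')^*T(x)\Big\|_1\le2c_xc_{x'}\sqrt{n/N}.
\]
For $z=s_{pr}\neq0$, replace $x$ by $s_{p'r}x$ and sum over the indices $p'$ of the irreducible block containing $r$. As $\sum_{p'}s_{p'q}^*s_{p'r}=\delta_{qr}$, this gives the first inequality, for every $l'$.

Interchanging $a$ and $b$ replaces $T(x)$ by $T(x^*)^*$. The same argument therefore provides an $l'$ for which the second inequality holds, for every $l$.
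\end{proof}

We use the following facts about QWEP, for which see \cite{Oza1}. The weak closure of any representation of an injective $C^*$-algebra is QWEP. The property passes to corners and to ranges of conditional expectations. By a theorem of Kirchberg, a tracial von Neumann algebra is QWEP if and only if it embeds into a tracial ultraproduct of matrix algebras.

\begin{lemma}\label{hyper}
If $\A$ is operator amenable, then $\Gamma$ is hyperlinear.
\end{lemma}

\begin{proof}
Take $\dd$, $f$, and the net from Lemma \ref{kac}, with norms less than $C$. For unitary corepresentations $u,v$, let $w=\bar u\otimes v$, of dimension $n_w$. Write $I=(i,p)$ and $J=(j,q)$, so that $w_{IJ}=u_{ij}^*v_{pq}$. We claim that
\begin{equation}\label{haar}
 h(x)=\frac1{n_w}\sum_{I,J}\dd(u_{ij}^*xv_{pq}\otimes w_{JI})\qquad(x\in\Pol).
\end{equation}
Indeed, $\dd(x'\otimes w_{JI})=\sum_Kf(w_{JK})h(x'w_{IK}^*)$. Traciality and the unitarity of $u^t,v^t$ give $\sum_Ih(u_{ij}^*xv_{pq}w_{IK}^*)=\delta_{JK}h(x)$. Finally, $\Tr f(w)=n_w$.

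Fix $s$ as above and an integer $r\geq1$, and put $N=rn$. Choose a member $\dd'$ of the net for which \eqref{haar} holds up to $1/r$ whenever $x$ is an entry of $s$, $u=s^{\otimes l}$, $v=s^{\otimes l'}$, and $l,l'<N$. There are contractive multipliers $\Phi,\Psi$ and Hilbert--Schmidt unit vectors $\xi_0,\eta_0$ with
\[
 \dd'(x\otimes y)=C\Tr(\eta_0^*\Phi(x)\xi_0\Psi(y)^t).
\]
Factor $\xi_0=\xi\xi'$ and $\eta_0=\eta\eta'$ into matrices of $4$-norm one. Then
\[
 \dd'(x\otimes y)=C\Tr(\phi(x)\psi(y)),\qquad \phi=\eta^*\Phi(\cdot)\xi,\quad \psi=\xi'\Psi(\cdot)^t\eta'^* .
\]
Since $\|\Psi(w)\|\le1$, H\"older's inequality gives $\sum_{I,J}\|\psi(w_{JI})\|_2^2\le n_w$. Choose $l,l'$ by Lemma \ref{liouville}. By \eqref{haar} and the Cauchy--Schwarz inequality, $h$ is approximated on the entries of $s$ by a functional dominated by $C\|T(\cdot)\|_2$.

Regard the matrices $T(x)$ as Hilbert--Schmidt operators on $\ell^2$. Let $s$ exhaust the $u^\alpha$ and let $r\to\infty$, along a cofinal ultrafilter on the set $\mathcal I$ of pairs $(s,r)$. We obtain a linear map, again denoted by $T$, into the ultrapower $\mathcal H$ of the Hilbert--Schmidt class. It satisfies
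\begin{equation}\label{dominate}
 |h(x)|\le C\|T(x)\|\qquad(x\in\Pol).
\end{equation}

The injective algebra $\mathcal C=\ell^\infty(\mathcal I,\mathcal B(\ell^2))$ acts on $\mathcal H$ from both sides. The left action generates a QWEP von Neumann algebra $\mathcal N$. By Raynaud's commutation theorem \cite[Theorem 1.8]{Ray}, the right action generates $\mathcal N'$. Lemma \ref{liouville} gives
\[
 \langle T(zx)c,T(x')c'\rangle=\langle T(x)c,T(z^*x')c'\rangle\qquad(c,c'\in\mathcal C,\ x,x',z\in\Pol).
\]
Thus $\sigma(z):T(x)c\mapsto T(zx)c$ defines a $^*$-representation on the span of these vectors. It acts by bounded operators because $\Pol$ is spanned by entries of unitary matrices. Extended by zero, it takes values in $\mathcal N$. Similarly, $\sigma'(z):cT(x)\mapsto cT(xz)$ defines a $^*$-antirepresentation in $\mathcal N'$.

Let $\zeta=T(1)$, so that $\sigma(z)\zeta=T(z)=\sigma'(z)\zeta$. Let $\varphi$ be the vector functional of $\zeta$ on $\mathcal N$. For $X\in\mathcal N$,
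\[
 \varphi(X\sigma(z))=\langle X\zeta,\sigma'(z^*)\zeta\rangle=\varphi(\sigma(z)X).
\]
Hence the support $e$ of $\varphi$ commutes with $\sigma(\Pol)$, and $\mathcal P=(\sigma(\Pol)e)''$ lies in the centralizer of $\varphi$ on $e\mathcal Ne$. By Takesaki's theorem, $\mathcal P$ is the range of a conditional expectation on $e\mathcal Ne$. So $\mathcal P$ is QWEP.

By \eqref{dominate}, $|h(x)|\le C\varphi(\sigma(x^*x))^{1/2}$. Thus $h$ factors through a normal functional on $\mathcal P$, which is a tracial state by density. Consequently, $\VN(\Gamma)$ is a direct summand of $\mathcal P$, and Kirchberg's theorem applies.
\end{proof}

\begin{theorem}\label{thmA}
For a discrete quantum group $\Gamma$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $A_\cb(\Gamma)$ is operator amenable;
\item $\Gamma$ is weakly amenable, unimodular, and hyperlinear.
\end{enumerate}
In this case $A_\cb(\Gamma)$ is operator biprojective, and the least bound of an approximate diagonal lies between $\Lambda(\Gamma)$ and $\Lambda(\Gamma)^2$.
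\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): The image of an approximate diagonal under $\mult$ witnesses weak amenability and gives the lower bound. The rest follows from Lemmas \ref{kac} and \ref{hyper}.

(ii) $\Longrightarrow$ (i): Let $v_\iota\in c_{00}$ tend to $\varepsilon$ with $\|v_\iota\|\le\Lambda(\Gamma)$. By Lemma \ref{suff}, $\dd_\iota=(v_\iota\otimes v_\iota)\dd_0$ has norm at most $\Lambda(\Gamma)^2$. For $a\in c_{00}$, both $(a\otimes1)\dd_\iota$ and $\dd_\iota(1\otimes a)$ stay in a finite-dimensional space and converge to $(a\otimes1)\dd_0$. Also $\mult(\dd_\iota)a\to a$. By density, $(\dd_\iota)$ is an approximate diagonal. The map $a\mapsto(a\otimes1)\dd_0=\lim(a\otimes1)\dd_\iota$ extends to a completely bounded bimodule right inverse of $\mult$.
\end{proof}

\begin{examples}
\begin{enumerate}
\item If $C^*(G)$ is residually finite-dimensional, then the finitely generated subgroups of $G$ are residually finite, so $G$ is hyperlinear. Thus Theorem \ref{thmA} contains \cite[Theorem 2.7]{FRS}.
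\item For $N\ge4$, the duals of the free quantum groups $O_N^+$ and $U_N^+$ are weakly amenable with constant one (\cite{Fre}) and hyperlinear (\cite{BCV}). Their algebras $A_\cb$ therefore have contractive approximate diagonals.
\item The duals of the non-Kac quantum groups $O_F^+$ are weakly amenable (\cite{DFY}), but their algebras $A_\cb$ are not operator amenable.
\end{enumerate}
\end{examples}

\section{Operator biflatness of $A_\cb(G)$ for discrete groups}

Let $G$ be a discrete group. Multipliers are now finitely supported functions $U:G\to M_n$. By Lemma \ref{factor}, $\|U\|$ is the $\cb$-norm of the Schur multiplier $[U(x^{-1}y)]_{x,y\in G}$. Translations and complex conjugation preserve this norm.

Suppose that, on a set $E\subset G$, we have $U(x^{-1}y)=a(x,y)+b(x,y)$. If every row $[a(x,y)]_y$ and every column $[b(x,y)]_x$ has norm at most $K$, then
\begin{equation}\label{little}
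 \text{the Schur multiplier $[U(x^{-1}y)]_{x,y\in E}$ has $\cb$-norm at most $2K$.}
\end{equation}
Indeed, each summand has the form $A(x)^*B(y)$, where one factor is an isometry and the other has norm at most $K$.

If $A_\cb(G)$ is operator biflat, then $\mult^*$ is completely bounded below. So $\mult$ is a \emph{complete surjection}: elements lift at all matrix levels with a uniform bound. Lifting twice, we obtain a constant $C$ with the following property.
\begin{itemize}
\item[(F)] Every multiplier $U$ is a pointwise limit of functions
\[
 g\mapsto\alpha^*\big(\Phi_1(g)\otimes\Phi_2(g)\otimes\Phi_3(g)\big)\beta,
\]
where the $\Phi_j$ are contractive multipliers and $\|\alpha\|\|\beta\|\le C\|U\|$.
\end{itemize}
We shall show that (F) implies first exactness and then weak amenability.

For a finitely supported probability measure $\mu$ on $G$, let $\delta(\mu)$ be the supremum of $|\sum_g\mu(g)w(g)|$ over the contractive scalar multipliers $w$. A \emph{sample} is a list $\mathbf t=(t_1,\dots,t_m)$ in $G$ with $m=2^\ell$. We write $\delta(\mathbf t)$ for the value of $\delta$ at its empirical measure.

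\begin{lemma}\label{rigid}
\begin{enumerate}[\rm(i)]
\item If $G$ is not weakly amenable, there are samples with arbitrarily small $\delta(\mathbf t)$.
\item If $G$ is not exact, there is $c>0$ such that, for infinitely many $\ell$, some sample of length $2^\ell$ has $\delta(\mathbf t)\le2^{-c\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $\mu$ lies within $\ell^1$-distance $2^{-\ell}|\supp\mu|$ of the empirical measure of a sample of length $2^\ell$. So we may work with measures.

(i) Suppose that $\delta(\mu)\ge c>0$ for all $\mu$. Let $\mathcal S$ be the pointwise closure of the contractive scalar multipliers. By the minimax theorem and compactness, $\mathcal S$ contains a real function $w\ge c$. Herz--Schur multipliers are weakly almost periodic (see \cite{HKL}). By the Ryll-Nardzewski theorem, the closed convex hull of the translates of $w$ contains a constant. This constant is at least $c$ and lies in $\mathcal S$, so $G$ is weakly amenable.

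(ii) Exactness passes to directed unions, and restriction of multipliers to a subgroup is contractive. We may thus suppose that $G$ is finitely generated. It fails property A, and hence also the property $ULA_\mu$ (\cite{BNSWW}, \cite{Sak}). This means that there are a ball $K$, of radius $R$, and $\epsilon>0$ as follows. For each $M$, some probability measure $\pi$ on $G$ satisfies
\[
 \pi(EK\setminus E)\ge\epsilon\pi(E)\qquad(\operatorname{diam}E\le2MR).
\]
Put $c(x,y)=\pi(x)+\pi(y)$ for $x^{-1}y\in K$, and zero otherwise. Let $c(x)=\sum_yc(x,y)$. For $E$ as above,
\[
 \sum_{x\in E}c(x)\le|K|(1+2/\epsilon)\,\pi(EK\setminus E)\le|K|(1+2/\epsilon)\sum_{x\in E,\,y\notin E}c(x,y).
\]
Let $p(x,y)=c(x,y)/\sqrt{c(x)c(y)}$, with $0/0=0$. This is a self-adjoint contraction on $\ell^2(G)$ that fixes the unit vector $\xi$ proportional to $\sqrt{c(\cdot)}$. By Cheeger's inequality (\cite[Chapter 6]{LP}), its compression to any such $E$ has norm at most some $r<1$ that is independent of $M$. In particular, $\|p^M\delta_x\|\le r^M$ for all $x$.

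Fix $r'\in(r,1)$ and $n\ge1$. Define a probability measure on $K^n$ by
\[
 \mu_M(g)=\sum_x\xi(x)p^n(x,xg)\xi(xg).
\]
Let $q=p^n1_{\{|p|>r'\}}$. Its entries are at most $(r/r')^M$ in modulus, and $\|p^n-q\|\le r'^n$. Apply the Schur multiplier of a contractive $w$ to $p^n=(p^n-q)+q$ and evaluate at $\xi$. This gives
\[
 \Big|\sum_g\mu_M(g)w(g)\Big|\le r'^n+\|w\|_{\ell^1}(r/r')^M .
\]
A limit point $\mu$ of $(\mu_M)$ therefore has $\delta(\mu)\le r'^n$. Take $\ell$ minimal with $2^\ell\ge(|K|/r')^n$. We obtain a sample with $\delta(\mathbf t)\le2r'^n$, which proves (ii).
\end{proof}

The next lemma turns (F) into a numerical inequality. Fix a sample $\mathbf t$, and put $\delta=\delta(\mathbf t)$. Let $(L_b)_{b\in\mathcal B}$ be a finite family of subsets of $G$, each with at most $N$ elements. Let $(V_e)$ be a finite family of partial isometries in $M_n$, not all zero, with $\Tr(V_e^*V_{e'})\ge0$ for all $e,e'$. Suppose that each index $e$ has a type $(b(e),i(e))$ and a label $g_e\in t_{i(e)}L_{b(e)}$. Put
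\[
 U(g)=\sum_{g_e=g}V_e,\qquad Z=\sum_e\tr(V_e^*V_e).
\]

\begin{lemma}\label{test}
Assume {\rm(F)}. Suppose that
\[
 \Big\|\sum_e\overline{Q_e}\otimes p_{b(e),i(e)}\otimes p'_{b(e),i(e)}\Big\|\le\gamma Z
\]
both for $Q_e=V_e^*V_e$ and for $Q_e=V_eV_e^*$, whenever $p_{b,i},p'_{b,i}$ are matrix projections with $\E_ip_{b,i}\le N\sqrt\delta$ and $\E_ip'_{b,i}\le N\sqrt\delta$ for all $b$. Then
\[
 1\le C\|U\|\,(8\sqrt\gamma+14\delta^{1/4}).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be a contractive multiplier and $s\in G$. Then $\Phi(\cdot\,s)\otimes\overline{\Phi(\cdot\,s)}$ is a contractive multiplier, so
\[
 \|\E_i\Phi(t_is)\otimes\overline{\Phi(t_is)}\|\le\delta .
\]
The operator Hilbert space is the interpolation midpoint of the row and column spaces (\cite{Pis}), so its matrix norms dominate those of their sum. Hence
\[
 \Phi(t_is)=y_{i,s}+z_{i,s},\qquad \E_iy_{i,s}^*y_{i,s}\le\delta,\quad \E_iz_{i,s}z_{i,s}^*\le\delta .
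\]
Let $p_{b,i}$ and $q_{b,i}$ be the spectral projections for $(\sqrt\delta,\infty)$ of $\sum_{s\in L_b}y_{i,s}^*y_{i,s}$ and $\sum_{s\in L_b}z_{i,s}z_{i,s}^*$, respectively. Their averages over $i$ are at most $N\sqrt\delta$. For $s\in L_b$, we have
\[
 \Phi(t_is)=\Phi(t_is)p_{b,i}+q_{b,i}\Phi(t_is)(1-p_{b,i})+\text{a term of norm at most }2\delta^{1/4}.
\]

Apply this to each of three contractive multipliers $\Phi_j$. Up to an error of norm at most $14\delta^{1/4}$, the tensor product $\bigotimes_j\Phi_j(g_e)$ is a sum of eight contractions $X_e$. In each of them, either two factors end in a projection $p$, or two factors begin with a projection $q$.

In the first case $X_e=X_eP_e$, where $P_e$ is the tensor product of these two projections and an identity. The hypothesis gives
\[
 \sum_e\|P_e\beta V_e^*V_e\|_2^2\le\gamma Z\|\beta\|_2^2\le\gamma Zn\|\beta\|^2 .
\]
By the Cauchy--Schwarz inequality,
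\[
 \Big|\sum_e\Tr(V_e^*\alpha^*X_e\beta)\Big|\le\sum_e\|\alpha V_e\|_2\|P_e\beta V_e^*V_e\|_2\le nZ\sqrt\gamma\,\|\alpha\|\|\beta\| .
\]
The second case is symmetric. The error contributes at most $14\delta^{1/4}nZ\|\alpha\|\|\beta\|$. On the other hand, $\sum_e\Tr(V_e^*U(g_e))\ge nZ$ by the positivity assumption. Now apply (F).
\end{proof}

We need two families that satisfy the hypothesis of Lemma \ref{test} with small $\gamma$. If $d$ is a power of $2$, then $\C^d$ has $d+1$ \emph{mutually unbiased} orthonormal bases: vectors from different bases have inner product of modulus $d^{-1/2}$. Their union $(f_e)$ is a $2$-design (\cite{KR}), that is,
\[
 \E_e(f_ef_e^*)^{\otimes2}=\frac{1+\text{flip}}{d(d+1)} .
\]

\begin{lemma}\label{design}
Let $p_e,p'_e$ be matrix projections with $\E p_e\le\epsilon$ and $\E p'_e\le\epsilon$. Then
\[
 \|d\,\E\,\overline{f_ef_e^*}\otimes p_e\otimes p_e'\|\le(2\epsilon)^{1/4}.
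\]
\end{lemma}

\begin{proof}
Let $\gamma$ be this norm. View a corresponding eigenvector as a linear map $\beta$ from $\C^d$ to matrices. With $Y_e=\beta f_e$ and $Z_e=p_eY_e\overline{p_e'}$, the eigenvalue equation is $\gamma\beta=d\,\E Z_ef_e^*$. Put $R=\E Y_eY_e^*$ and $R'=\E Y_e^*Y_e$. The design identity gives
\[
 \E\|Y_e\|_4^4\le\|R\|_2^2+\|R'\|_2^2 .
\]
The coordinates of $\sqrt d\,f_e$ are orthonormal as functions of $e$. So Bessel's inequality gives
\[
 \gamma^2R\le\E Z_eZ_e^*\le\E p_eY_eY_e^*p_e .
\]
Pair this with $R$, and use $\E\|p_eRp_e\|_2^2\le\epsilon\|R\|_2^2$ and the Cauchy--Schwarz inequality. We get $\gamma^4\|R\|_2^2\le\epsilon(\|R\|_2^2+\|R'\|_2^2)$. The same estimate holds for $R'$. Adding the two gives $\gamma^4\le2\epsilon$.
\end{proof}

For the second family, we use the following consequence of the theorem of De, Portmann, Vidick, and Renner on Trevisan's extractor (\cite[Table 1, first row]{DPVR}). For fixed $\epsilon>0$ and all large $\ell$, there is a map
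\[
 \Ext:\{0,1\}^{5\ell}\times Y\to\{1,\dots,2^\ell\},\qquad \log|Y|=O(\log^3\ell),
\]
with this property. Let $\rho_x\geq 0$ be matrices with $\sum_x\Tr\rho_x=1$ and $\rho_x\le2^{-2\ell}\sigma$ for some density matrix $\sigma$. Then, for all matrices $0\le p_i\le1$,
\begin{equation}\label{ext}
 \sum_x\E_y\Tr(\rho_xp_{\Ext(x,y)})\le\|\E_ip_i\|+\epsilon .
\end{equation}

\begin{lemma}\label{short}
Fix $0<\epsilon\le1/4$. For all large $\ell$, there are partitions of the identity $(P^k_i)_{i\le2^\ell}$ into matrix projections, indexed by $k\le D$ with $\log D=O(\log^3\ell)$, such that
\[
 \Big\|\E_k\sum_i\overline{P_i^k}\otimes p_i\otimes p_i'\Big\|\le5\sqrt\epsilon
\]
for all matrix projections $p_i,p_i'$ with $\E p_i\le\epsilon$ and $\E p_i'\le\epsilon$.
\end{lemma}

\begin{proof}
Choose $J=\lceil1/\epsilon\rceil$ mutually unbiased bases $(f^j_x)_x$ in dimension $2^{5\ell}$. For $k=(j,y)$, let $\overline{P_i^k}$ be the sum of $f^j_xf_x^{j*}$ over all $x$ with $\Ext(x,y)=i$.

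Put $\tilde p_x=\E_yp_{\Ext(x,y)}$. Consider the maximum of $\sum_x\Tr(\rho_x\tilde p_x)$ subject to
\[
 0\le\rho_x\le2^{-2\ell}\sigma,\qquad \Tr\sigma\le1,\qquad \sum_x\Tr\rho_x\le1 .
\]
Every feasible point can be increased so that both trace constraints become equalities. So the maximum is at most $2\epsilon$ by \eqref{ext}. Semidefinite programming duality gives $R_x\ge0$ with $\tilde p_x\le2\epsilon+R_x$ and $\sum_xR_x\le2\epsilon\,2^{2\ell}$. The function $2t/(1+t)$ is operator monotone and subadditive, and it dominates $t$ on $[0,1]$. Applying it and renaming $R_x$, we get
\[
 \tilde p_x\le4\epsilon+R_x,\qquad 0\le R_x\le2,\qquad \sum_xR_x\le2^{2\ell}.
\]
Choose $R_x'$ for the $p_i'$ in the same way.

The operator in the statement is $\E_j\Pi_j$, where
\[
 \Pi_j=\sum_xf_x^jf_x^{j*}\otimes\E_y\big(p_{\Ext(x,y)}\otimes p'_{\Ext(x,y)}\big).
\]
We have $0\le\Pi_j\le1$, $\Pi_j\le4\epsilon+\Theta_j$, and $\Pi_j\le4\epsilon+\Theta_j'$, with
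\[
 \Theta_j=\sum_xf_x^jf_x^{j*}\otimes R_x\otimes1,\qquad \Theta'_j=\sum_xf_x^jf_x^{j*}\otimes1\otimes R'_x .
\]
For $j\ne j'$, the product $\Theta_j^{1/2}\Theta_{j'}'^{1/2}$ has the block matrix $[\langle f^{j'}_{x'},f^j_x\rangle R_x^{1/2}\otimes R_{x'}'^{1/2}]$. The two tensor factors commute, so the Cauchy--Schwarz inequality bounds its norm by
\[
 2^{-5\ell/2}\Big\|\sum_xR_x\Big\|^{1/2}\Big\|\sum_xR'_x\Big\|^{1/2}\le2^{-\ell/2}.
\]
Hence, for large $\ell$,
\[
 \|\Pi_j^{1/2}\Pi_{j'}^{1/2}\|^2\le4\epsilon+\|\Theta_j^{1/2}\Pi_{j'}\Theta_j^{1/2}\|\le12\epsilon+2^{-\ell}\le13\epsilon .
\]
Finally, $\|\E_j\Pi_j\|=J^{-1}\|[\Pi_j^{1/2}\Pi_{j'}^{1/2}]_{j,j'}\|\le\epsilon+\sqrt{13\epsilon}\le5\sqrt\epsilon$.
\end{proof}

It remains to arrange these families into multipliers of bounded norm. Here we use non-amenability. Let $\lambda$ denote the regular representation. By Kesten's theorem, a non-amenable group carries a finitely supported symmetric probability measure $\nu_0$, with rational weights, such that $\|\lambda(\nu_0)\|<1$.

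\begin{proposition}\label{exact}
If {\rm(F)} holds, then $G$ is exact.
\end{proposition}

\begin{proof}
Suppose not, so that $G$ is non-amenable. Fix $0<\epsilon\le 1/4$. Take a sample from Lemma \ref{rigid}(ii) with $\ell$ large, and take the $P_i^k$ from Lemma \ref{short}. Let $\nu$ be the first convolution power of $\nu_0$ with $\|\lambda(\nu)\|\le\theta:=1/D$, and put $L=\supp\nu$. Then $\log|L|=O(\log^3\ell)$. So $|L|\sqrt\delta\le\epsilon$ once $\ell$ is large.

Consider the bipartite graph on two copies of $G$, with an edge of weight $\nu(s)$ from $z$ to $zs$ for each $s\in L$. The total weight between finite sets $X$ and $X'$ is at most $\theta\sqrt{|X||X'|}$. So every non-empty finite subgraph has a vertex of weighted degree at most $\theta$. Remove such vertices successively, and use compactness. We obtain sets $O_z,I_y\subset L$ of $\nu$-measure at most $\theta$ such that, for each edge, exactly one of $s\in O_z$ and $s\in I_{zs}$ holds.

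Let $(E_s)_{s\in L}$ be a partition of the identity in a large matrix algebra, with $\tr E_s=\nu(s)$. For unitaries $W_1,\dots,W_D$ in that algebra, put
\[
 V_{k,i,s}=P_i^k\otimes W_kE_sW_k^*,\qquad\text{with label }t_is .
\]
We claim that the $W_k$ can be chosen so that
\begin{equation}\label{rip}
 \Big\|\sum_kc_k\Big\|\le6,\qquad c_k=\sum_i\sum_{s\in J_i}e_{1,t_is}\otimes V_{k,i,s},
\end{equation}
for each of the finitely many families of sets $J_i\subset L$ with $\nu(J_i)\le\theta$.

By \cite[Theorem 1.4]{CM}, norms of polynomials in the $E_s$ and independent Haar unitaries converge almost surely to their free counterparts as the dimension grows. This holds also with fixed matrix coefficients. It thus suffices to obtain the bound $5$ when the partitions $(W_kE_sW_k^*)_s$ are free. Let $\mathcal E$ be the trace applied to this last tensor factor. For centred free elements $c_k^\circ$, the operator-valued Voiculescu inequality (\cite{Jun}) states that
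\[
 \Big\|\sum_kc_k^\circ\Big\|\le\max_k\|c_k^\circ\|+\Big\|\sum_k\mathcal E(c_k^{\circ*}c_k^\circ)\Big\|^{1/2}+\Big\|\sum_k\mathcal E(c_k^\circ c_k^{\circ*})\Big\|^{1/2}.
\]
For fixed $k$, the $V_{k,i,s}$ are mutually orthogonal projections. Hence $\|c_k\|\le1$, and each of $\mathcal Ec_k$, $\mathcal E(c_k^*c_k)$, and $\mathcal E(c_kc_k^*)$ has norm at most $\theta$. Taking $c_k^\circ=c_k-\mathcal Ec_k$, we get $\|\sum c_k\|\le D\theta+2+2\sqrt{D\theta}=5$. This proves the claim.

Now split $U(x^{-1}y)=\sum_{xt_is=y}V_{k,i,s}$ into $a(x,y)+b(x,y)$, according as $s\in O_{xt_i}$ or $s\in I_y$. The rows of $a$ are of the form \eqref{rip} with $J_i=O_{xt_i}$. The adjoints of the columns of $b$ are of that form with $J_i=I_y$. By \eqref{little}, $\|U\|\le12$.

Apply Lemma \ref{test} with the single set $L$. We have $Z=D$ and $\sum_sV_{k,i,s}=P_i^k\otimes1$, so Lemma \ref{short} allows $\gamma=5\sqrt\epsilon$. Therefore
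\[
 1\le12C\big(8(5\sqrt\epsilon)^{1/2}+14\delta^{1/4}\big).
\]
This is false if $\epsilon$ is small and $\ell$ is large.
\end{proof}

\begin{proposition}\label{weak}
If {\rm(F)} holds, then $G$ is weakly amenable.
\end{proposition}

\begin{proof}
Suppose not. Then $G$ is non-amenable, and it is exact by Proposition \ref{exact}. Take a sample of length $m$ with $\delta$ small. Put $d=m^2$ and $D=m(m^2+1)$. Enumerate the $d(d+1)=Dm$ vectors of Lemma \ref{design} as $f_{k,i}$, with $k\le D$ and $i\le m$. The Gram matrix of any $m$ of them has norm at most $1+m/\sqrt d=2$.

Let $\nu$ be a convolution power of $\nu_0$ with $\theta:=\|\lambda(\nu)\|\le1/(8D^2)$. By Lemma \ref{local}, there is a finite set $E\subset G$ with the following property: every multiplier supported in $\bigcup_it_i\supp\nu$ has norm at most twice the $\cb$-norm of its Schur multiplier on $E$. Put $E'=E\cup\bigcup_iEt_i$, and choose $r$ with $|E'|^2(D\theta)^r\le1/8$.

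Take a finite $D$-regular bipartite graph of girth greater than $r$, with vertex classes $\Omega,\Omega'$ and a proper edge colouring by $D$ colours. An edge $b$ has ends $\omega_b\in\Omega$ and $\omega'_b\in\Omega'$, and colour $k_b$. Give the edges independent labels $s_b$ with law $\nu$. The label of a path is the product of the $s_b^{\pm1}$ along it, with exponent $+1$ for steps from $\Omega$ to $\Omega'$.

Call a vertex \emph{bad} if two edges at it have the same label, or if some path of length $r$ starting there has its label in $E'^{-1}E'$. Since $\|\nu^{*j}\|_\infty\le\theta^j$, a vertex is bad with probability at most $D^2\theta+|E'|^2(D\theta)^r\le1/4$. Fix a labelling for which the set $\mathcal B$ of edges without a bad end has $|\mathcal B|\ge D|\Omega|/2$.

Form a graph on $E'\times(\Omega\sqcup\Omega')$ with an edge $(z,b)$ from $(z,\omega_b)$ to $(zs_b,\omega_b')$ whenever $b\in\mathcal B$ and $z,zs_b\in E'$. A cycle in it would project to a closed non-backtracking walk, necessarily of length greater than $r$. The first $r$ steps would make the initial vertex bad. So this graph is a forest. By choosing roots, we can assign each edge to one of its ends so that no vertex receives more than one edge.

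Identify $\ell^2(\Omega')$ with $\ell^2(\Omega)$. For $b\in\mathcal B$, put
\[
 V_{b,i}=e_{\omega_b,\omega'_b}\otimes f_{k_b,i}f_{k_b,i}^*,\qquad\text{with label }t_is_b .
\]
For $x,y\in E$, split $U(x^{-1}y)=\sum_{xt_is_b=y}V_{b,i}$ into two parts, according as the edge $(xt_i,b)$ is assigned to its first or its second end. The row of the first part at $x$ is a sum, over certain pairs $(b,i)$, of the rank one operators
\[
 (\delta_{\omega_b}\otimes f_{k_b,i})\,(\delta_{xt_is_b}\otimes\delta_{\omega_b'}\otimes f_{k_b,i})^* .
\]
Given $\omega_b$ and $i$, at most one $b$ occurs, by the choice of the assignment. Given $xt_is_b$, $\omega_b'$, and $i$, at most one $b$ occurs, because the labels at $\omega_b'$ are distinct. So each of the two families of vectors splits into mutually orthogonal groups, each built from at most $m$ distinct vectors $f_{k,i}$. The row therefore has norm at most $2$. The same reasoning, with the two ends interchanged, bounds the columns of the second part by $2$. By \eqref{little} and the choice of $E$, we have $\|U\|\le8$.

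Apply Lemma \ref{test} with $L_b=\{s_b\}$. Here $Z=m|\mathcal B|/(d|\Omega|)\ge Dm/(2d)$. The operators in its hypothesis are block diagonal with respect to the vertices. At each vertex we apply Lemma \ref{design}, using zero projections for the missing colours. Each block then has norm at most $(Dm/d)(2\sqrt\delta)^{1/4}$. So we may take $\gamma=2(2\sqrt\delta)^{1/4}$, and
\[
 1\le8C(8\sqrt\gamma+14\delta^{1/4}).
\]
By Lemma \ref{rigid}(i), $\delta$ can be arbitrarily small. This is a contradiction.
\end{proof}

\begin{theorem}\label{thmB}
Let $G$ be a discrete group. If the multiplication of $A_\cb(G)$ is a complete surjection, then $G$ is weakly amenable. Moreover, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $A_\cb(G)$ is operator amenable;
\item $A_\cb(G)$ is operator biprojective;
\item $A_\cb(G)$ is operator biflat;
\item $G$ is weakly amenable and hyperlinear.
\end{enumerate}
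\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{weak}. Theorem \ref{thmA} gives (iv) $\Longleftrightarrow$ (i) $\Longrightarrow$ (ii), and (ii) $\Longrightarrow$ (iii) always holds. If (iii) holds, then $G$ is weakly amenable by the first assertion. So $A_\cb(G)$ has a bounded approximate identity, and (i) follows.
\end{proof}

\begin{example}
The groups $\SL(3,\mathbb Z)$ and $\mathbb Z^2\rtimes\SL(2,\mathbb Z)$ are residually finite but not weakly amenable (see \cite{Oza2}). For both, $A(G)$ is operator biprojective, while $A_\cb(G)$ is not even operator biflat.
\end{example}

\begin{remark}
We do not know whether operator biflatness of $A_\cb(\Gamma)$ implies weak amenability for all discrete quantum groups. Nor do we know the least bound of an approximate diagonal in Theorem \ref{thmA} when $\Lambda(\Gamma)>1$.
\end{remark}

\end{document}
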